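% Claude. Autonomous unpublished manuscript
\magnification\magstephalf
\baselineskip14pt
\parskip3pt

\def\proof{\noindent{\bf Proof. }}
\def\EC{{\rm EC}}
\def\OC{{\rm OC}}
\def\wt{\mathop{\rm wt}\nolimits}
\def\ber{\mathop{\rm ber}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\sn{\mathop{\rm sn}\nolimits}
\def\cn{\mathop{\rm cn}\nolimits}
\def\dn{\mathop{\rm dn}\nolimits}
\def\HH{{\cal H}}
\def\Alg{{\cal A}}
\def\pfbox{\quad\hbox{\vrule height6pt width5pt depth0pt}}
\def\bib[#1] {\par\noindent\hangindent 40pt\hbox to24pt{[#1]\hfil}}

\def\Bax{1}\def\BaxC{2}\def\BS{3}\def\BTR{4}\def\Budd{5}\def\Chow{6}
\def\Ciu{7}\def\CG{8}\def\FIM{9}\def\HeHo{10}\def\IK{11}\def\Kal{12}
\def\Ken{13}\def\Knu{14}\def\LL{15}\def\Stan{16}\def\VJ{17}\def\WW{18}

\centerline{\bf Checkerboard graphs, weighted diagonals, and corners}
\bigskip\bigskip
{\narrower\smallskip\noindent
{\bf Abstract.}
We compare the two checkerboard graphs of an arbitrary rectilinear board whose
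two kinds of diagonals have arbitrary positive weights. The ratio of their
characteristic polynomials and the ratio of their spanning tree enumerators
approach explicit products, with one factor for each corner.
\smallskip}

\bigskip\noindent
Let $\Pi$ be a {\it board\/}: a closed region bounded by a simple polygon with
horizontal and vertical sides, whose corners are lattice points. Call a lattice
point $a=(x,y)$ even or odd according as $(-1)^a=(-1)^{x+y}$ is $+1$ or~$-1$.
Each unit square of~$\Pi$ has one diagonal with even ends and one with odd
ends, and these diagonals form two connected plane graphs $\EC(\Pi)$ and
$\OC(\Pi)$. Give weight $u>0$ to the edges of slope~$+1$ and weight $v>0$ to
those of slope~$-1$. We write $P(G;\lambda)$ for the characteristic polynomial
of the weighted adjacency matrix of~$G$, and $T(G)$ for the sum, over all
spanning trees, of the product of the edge weights.

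The rectangle $[1,m]\times[1,n]$ gives the graphs $\EC_{m,n}$ and $\OC_{m,n}$
of Knuth~[\Knu]. He proved that, when $u=v=1$ and $m,n\ge3$ are odd,
$$P(\EC_{m,n};\lambda)=\lambda\,P(\OC_{m,n};\lambda)\,,\qquad
T(\OC_{m,n})=4\,T(\EC_{m,n})\,.\eqno(1)$$
The second identity had been conjectured for $m=n$ by Stanley~[\Stan], whose
conjecture was proved independently by Ciucu~[\Ciu]. Chow~[\Chow] later found
the corresponding relation between the two components of any direct product of
connected bipartite multigraphs. But the product structure disappears as soon
as $u\ne v$ or the board is not a rectangle. Knuth ended his note by asking
what happens for general $u$ and~$v$, where the polynomials did not seem to
simplify.

We will find the analog of~(1) for all weights and all boards. It is
asymptotic, and Corollary~3 shows that no exact identity of bounded degree
exists. The number~4 turns out to be $(\sqrt2\,)^4$, with one factor from each
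corner. On large odd rectangles it becomes
$${\pi^2\over\sqrt{uv}\;\theta\,(\pi-\theta)}\,,\qquad
\theta=2\arctan\sqrt{u/v}\,,\eqno(2)$$
and on a large unweighted L-shaped board with even corners it becomes
$8/\sqrt3$. The closest earlier results on general shapes are the asymptotic
expansions of Kenyon~[\Ken] and of Izyurov and Khristoforov~[\IK]. They concern
isotropic weights, and the corner constants in~[\IK] are left as integrals of
lattice heat kernels.

Some notation is needed. Given $\lambda>2(u+v)$, define $k\in(0,1)$ by
$k+k^{-1}=(\lambda^2-4u^2-4v^2)/4uv$. Let $K$ and~$K'$ be the complete elliptic
integrals for the modulus~$k$, and put
$$q=e^{-\pi K'/2K}\,,\qquad
\theta=\pi\,{J(\sqrt{u/v}\,)\over J(\infty)}\,,\qquad
J(r)=\int_0^r{dx\over\sqrt{1+(k+k^{-1})x^2+x^4}}\,.\eqno(3)$$
Interchanging $u$ and~$v$ changes $\theta$ to $\pi-\theta$. Let
$$\Theta(p)=p\prod_{j\ge1}(1-p^{2j})^{4(-1)^j}
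=\Bigl(\sum_{j\ge0}p^{(j+1/2)^2}\Bigr)^4\,,\qquad
R(\alpha)={\Theta(q^{\alpha/\pi})\over\Theta(q)}\,;\eqno(4)$$
the two forms of~$\Theta$ agree by Gauss's identity. As $\lambda$ decreases to
$2(u+v)$ we have $k\to1$ and $q\to1$, while
$\Theta(e^{-\delta})\sim\pi^2/16\delta^2$ as $\delta\to0$. So at
$\lambda=2(u+v)$ we define, by continuity, $\theta=2\arctan\sqrt{u/v}$ and
$R(\alpha)=\pi^2/\alpha^2$.

For each corner~$c$ of~$\Pi$ let $\epsilon_c=(-1)^c$, and let $\eta_c$ be $+1$
or~$-1$ according as $c$ is convex or reflex. Put $(u_c,\theta_c)=(u,\theta)$
if the bisector at~$c$ has slope~$+1$, and $(u_c,\theta_c)=(v,\pi-\theta)$
otherwise. Let $\alpha_c=\theta_c$ at a convex corner and
$\alpha_c=2\pi-\theta_c$ at a reflex one.

Suppose $\Pi$ has $N$ corners and diameter~$L$, and let $\ell$ be the least
distance between two disjoint sides, distances being measured in the maximum
norm. We assume $\ell\ge2$ and put
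$$\Delta=\ell^{-2}\quad\hbox{if $\Pi$ is a rectangle,}\qquad
\Delta=N\ell^{-1}\log(2L/\ell)\quad\hbox{otherwise.}$$
Thus $\Delta\to0$ when any board is dilated. All constants implied by~$O$
depend only on~$u/v$. Finally, let $B$ be the set of lattice points interior
to~$\Pi$, and let $\EC^\circ$ and $\OC^\circ$ be the subgraphs of $\EC(\Pi)$
and $\OC(\Pi)$ induced on~$B$. For the rectangle $[0,m+1]\times[0,n+1]$ they
are $\EC_{m,n}$ and $\OC_{m,n}$.

\proclaim
Theorem 1. For every board, all $u,v>0$, and all $\lambda\ge2(u+v)$,
$$\log{P(\EC^\circ;\lambda)\over P(\OC^\circ;\lambda)}
={1\over4}\sum_c\epsilon_c\log\bigl(u_c^{\eta_c}R(\alpha_c)\bigr)
+O(\Delta)\,.\eqno(5)$$

The proof takes four lemmas. The first shows that only the corners matter, and
the others evaluate their contributions.

A {\it loop\/} $\gamma$ is a closed walk from the origin with $j>0$ diagonal
steps. Its weight $\wt(\gamma)$ is the product of its edge weights divided
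by~$j\lambda^j$, and $d=d(\gamma)$ is the larger of its width and height. For a
set~$C$ of lattice points, let $I_{C,\gamma}(a)$ be~1 if $a+\gamma\subseteq C$
and 0 otherwise. For a function~$I$ on the lattice and a unit square~$e$, put
$$I[e]=\sum_{a\ {\rm vertex\ of}\ e}(-1)^aI(a)\,,\qquad
\sigma(I)={1\over4}\sum_eI[e]\,,\qquad
\mu(C)=\sum_\gamma\wt(\gamma)\,\sigma(I_{C,\gamma})\,.$$
We use $\sigma(I)$ only when finitely many $I[e]$ are nonzero. Notice that
$I[e]=0$ if $I$ depends on just one coordinate on~$e$, and that
$\sigma(I)=\sum_a(-1)^aI(a)$ if $I$ has finite support. Let $B_c$ be the set of
lattice points interior to the infinite wedge that agrees with~$\Pi$ near~$c$.

\proclaim
Lemma 1. The series $\mu(B_c)$ converges absolutely and uniformly for
$\lambda\ge2(u+v)$, and the left side of\/~{\rm(5)} equals
$\sum_c\bigl({1\over4}\epsilon_c\eta_c\log\lambda-\mu(B_c)\bigr)+O(\Delta)$.

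\proof
Both graphs have spectral radius less than $2(u+v)$. Expanding the logarithms
in traces of powers therefore gives the exact formula
$$\log{P(\EC^\circ;\lambda)\over P(\OC^\circ;\lambda)}
=\sigma(1_B)\log\lambda-\mu(B)\,.\eqno(6)$$

Call the smallest rectangle containing $e+\gamma$ the {\it window}. If the
window contains no corner, the sides of~$\Pi$ that meet it cross it completely,
so they are parallel. Membership in~$B$ then depends on only one coordinate
within the window, and $I_{B,\gamma}[e]=0$. Similarly $I_{B_c,\gamma}[e]=0$
unless the window contains~$c$. If it does contain~$c$, and if $d\le\ell-2$,
then it contains no other corner and $B$ agrees with~$B_c$ inside it. Hence
$$\sigma(I_{B,\gamma})=\sum_c\sigma(I_{B_c,\gamma})\qquad
\hbox{when }d\le\ell-2\,.$$
The same argument with a single point in place of~$\gamma$ gives
$\sigma(1_B)={1\over4}\sum_c\epsilon_c\eta_c$.

A crude bound suffices for larger loops. The squares whose windows contain a
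given corner lie in a $(d+2)\times(d+2)$ box, and $I[e]=0$ unless $I$ changes
along a horizontal side of~$e$. In each row, $I_{B_c,\gamma}$ changes at most
once. In each row, the points outside~$B$ come in runs of length more
than~$\ell$; so do the zeros of $I_{B,\gamma}$, which form a union of
translates of such runs. Thus $\sigma(I_{B_c,\gamma})=O(d)$, and
$\sigma(I_{B,\gamma})=O(Nd^2/\ell)$ when $d\ge\ell-1$. Moreover
$I_{B,\gamma}=0$ when $d>L$. If $\Pi$ is a rectangle, each of these functions
is the indicator of a rectangle or a quadrant, and $|\sigma|\le1$.

The lemma now follows by summing over dyadic ranges of~$d$, once we know that
$$\sum_{d(\gamma)\ge r}\wt(\gamma)=O(r^{-2})\,.\eqno(7)$$
We may take $\lambda=2(u+v)$. The steps then form a two-dimensional random
walk, whose $j$-step transition probabilities are $O(1/j)$ and whose
coordinates are simple random walks [\LL]. A loop of length~$j$ with $d\ge r$
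reaches distance $r/2$ from the origin, and after time reversal we may assume
that it does so during its first half. This has probability at most
$4e^{-r^2/4j}$ by the maximal inequality, and the second half returns to the
origin with probability $O(1/j)$. So the sum in~(7) is
$O\bigl(\sum_jj^{-2}e^{-r^2/4j}\bigr)=O(r^{-2})$.\pfbox

\medskip
Formula (6) contains the first identity of~(1). When $u=v$ and $\Pi$ is a
rectangle, a closed walk in~$B$ is a pair of closed walks on two paths. The
signed count of either one vanishes, as we see by moving its starting point one
step, so $\mu(B)=0$.

There are essentially two wedges, both with their corner at the origin:
$$Q=\{(x,y)\mid x\ge1\hbox{ and }y\ge1\}\,,\qquad
\Omega=\{(x,y)\mid x\ge1\hbox{ or }y\ge1\}\,.$$
In the next three lemmas we assume $\lambda>2(u+v)$ and scale the weights so
that $\lambda=1$. Put $p=q^{\theta/\pi}$, $\rho=\sqrt q$, and
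$$w(t)=\rho\,(t+t^{-1})\prod_{j\ge1}
{(1+q^{4j}t^2)(1+q^{4j}t^{-2})\over(1+q^{4j-2}t^2)(1+q^{4j-2}t^{-2})}\,.
\eqno(8)$$
This is the product formula for $\sqrt k\,\sn(K+2K\omega/\pi)$, where
$t=e^{i\omega}$; see [\WW, Chapter~22]. We have $w(1/t)=w(t)$, $w(-t)=-w(t)$,
and $w(qt)=1/w(t)$, so $|w|=1$ on the circles $|t|=\rho^{\pm1}$. As a function
of $\xi=t+t^{-1}$, $w$~is analytic on the closed ellipse that corresponds to
$\rho\le|t|\le1/\rho$, and its only zero there is a simple one at $\xi=0$.
Hence it maps that ellipse conformally onto the closed unit disk. The quotient
$h(\xi)=w/\xi$ is even and has no zeros in the ellipse, and setting $t=i$
in~(8) gives $h(0)^2=\Theta(q)$.

Multiplying $t$ by~$p$ adds $\beta_0=iK'\theta/\pi$ to the argument of~$\sn$.
By Jacobi's imaginary transformation, (3) says that $k\sn^2\beta_0=-u/v$, and
then $\cn\beta_0\dn\beta_0=\sqrt{(1+u/kv)(1+ku/v)}=1/2v$. The addition theorem,
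in the form
$$\sn^2a+\sn^2b-2\sn a\sn b\,\cn(a-b)\dn(a-b)
=\sn^2(a-b)\,(1+k^2\sn^2a\sn^2b)\,,$$
now shows that $w=w(t)$ and $z=w(pt)$ lie on the curve
$$u(1+w^2z^2)+v(w^2+z^2)=wz\,.\eqno(9)$$

Let $\HH$ be the Hilbert space of power series $\sum_{x\ge1}g_xw^x$ with
square-summable coefficients. Constant terms will be discarded whenever they
arise. Define functions $f_1,f_2,\ldots$ on the disk by
$f_j\bigl(w(t)\bigr)=\rho^j(t^j+t^{-j})$; thus $f_j$ has the parity of~$j$.
On the circle $|t|=\rho$ these functions are orthogonal, and their norms and
$|dw/dt|$ are bounded away from 0 and~$\infty$. So they form a basis of~$\HH$,
and the norm of~$\HH$ is equivalent to the $\ell^2$ norm of the coefficients in
this basis.

\proclaim
Lemma 2. $\mu(Q)+\mu(\Omega)=-{1\over4}\log\bigl(R(\theta)R(2\pi-\theta)\bigr)$.

\proof
Let $C_1$ and $C_2$ be the half-planes $x\ge1$ and $y\ge1$. The function
$I_{\Omega,\gamma}-I_{C_1,\gamma}-I_{C_2,\gamma}+I_{Q,\gamma}$ has finite
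support. It indicates the translates of~$\gamma$ that lie in~$\Omega$ and visit
both the positive $x$-axis and the positive $y$-axis. The half-planes
contribute nothing to~$\sigma$, so $\mu(Q)+\mu(\Omega)$ is the weight of the
even closed walks of this kind minus the weight of the odd ones.

Such a walk alternates between the two half-axes. Let $U_{xy}$, for $x,y\ge1$,
be the sum of the products of edge weights over walks from $(0,y)$ that first
reach the $x$-axis at $(x,0)$. Reflection in the line $x=y$ preserves weights,
so the same matrix describes the passage back. A closed walk with $j$ round
trips can be started at any of its $j$ arrivals at the $x$-axis. Hence the
weight in question is $\sum_j\tr(U^{2j})/j$, where the trace is taken over even
indices for even walks and over odd indices for odd walks.

Let $|t|=1/\rho$, $w=w(t)$, and $z=w(pt)$, so that $|w|=1>|z|$. By~(9), the
function $w^xz^y$ equals the weighted sum of its four neighbors whenever
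$y\ge1$. It is bounded for $y\ge0$, and the weights add to less than~1. So
$z^y$ is the generating function, in~$w$, for the point where a walk from
$(0,y)$ first reaches the $x$-axis. In other words, for $g\in\HH$, the series
$Ug$ is the part of $g(z)$ that involves positive powers of~$w$.

Since $1/w=w(qt)$, comparison of the coefficients of $t^{\pm j}$ gives
$$f_j(z)=\nu_jf_j(w)+\nu'_jf_j(1/w)\,,\qquad
\nu_j={(p/q)^j-(q/p)^j\over q^{-j}-q^j}\,,$$
for a suitable constant~$\nu'_j$. Thus $Uf_j=\nu_jf_j$, and $U$ is of trace
class. Therefore $\mu(Q)+\mu(\Omega)=-\sum_j(-1)^j\log(1-\nu_j^2)$. The lemma
follows from~(4), because
$$1-\nu_j^2={(1-p^{2j})\bigl(1-(q^2/p)^{2j}\bigr)\over(1-q^{2j})^2}\,.\pfbox$$

To separate $\mu(Q)$ from $\mu(\Omega)$ we need a determinant that compares the
odd and even parts of an operator. Let $\Alg$ consist of the operators on~$\HH$
whose matrices in the basis~$f_j$ are Toeplitz, with symbol analytic on the
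unit circle, plus trace class. Two standard facts [\BS] apply here: the product
of two such Toeplitz matrices differs by a trace class operator from the one
with the product symbol, and a member of~$\Alg$ is Fredholm only if its symbol
has no zeros. Hence $\Alg$ is an algebra, commutative modulo trace class, and
it contains every inverse modulo finite rank of any of its members.

If $g$ is analytic on the closed disk and $g\bigl(w(t)\bigr)=\sum c_it^i$, then
$c_i=O(r^{|i|})$ for some $r<\rho$. Multiplication by~$g$ has the matrix
$\rho^{j-i}(c_{i-j}+c_{i+j})$, apart from a term of rank one that comes from
discarding the constants $f_j(0)$, so it belongs to~$\Alg$. In particular
$\Alg$ contains the operator $W\colon w^x\mapsto w^{x+1}$, as well as
$S\colon f_j\mapsto f_{j+1}$ and the corresponding backward shifts $W^-$
and~$S^-$.

An operator is {\it even\/} if it preserves the parity of functions and
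{\it odd\/} if it reverses parity. If $X$ is even and invertible and $X-I$ is
of trace class, let $\ber X$ be its Fredholm determinant on the odd functions
divided by its Fredholm determinant on the even functions. A {\it shift\/} is
an odd injective $V\in\Alg$ whose range is the kernel of a nonzero bounded
functional~$\varphi$ that vanishes on the even functions. Both $S$ and~$W$ are
shifts. A {\it lift\/} of an even invertible $X\in\Alg$ is an even
operator~$X^V$ with $X^VV=VX$ and $\varphi X^V=\varphi$. Lifts exist and are
invertible, and $X^V-X$ is of trace class because $VX-XV$ is.

\proclaim
Lemma 3. The number $s(X)=\ber\bigl(X(X^V)^{-1}\bigr)$ does not depend on the
shift or the lift, and it is a multiplicative function of the even invertible
operator $X\in\Alg$. Furthermore:\hfil\break
{\rm(a)} $s(X)=(\ber X)^2$ if $X-I$ is of trace class; and always
$s(X^V)=1/s(X)$.\hfil\break
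{\rm(b)} If $X'$ is another such operator, with $XV=VX'$ and
$\varphi X=\beta\varphi$, then $s(X)s(X')=\beta^2$; if $X'=X$, then
$s(X)=\beta$.\hfil\break
{\rm(c)} If $X=a+b(S^-)^2$ or $X=a+b(W^-)^2$, where $a>b>0$, then $s(X)=a$.

\proof
First we show that $\ber(XYX^{-1}Y^{-1})=1$ for even invertible $X,Y\in\Alg$.
The determinant of such a commutator is unchanged if $X$ or~$Y$ is multiplied
by an invertible operator of the form $I+{}$trace class. Now $S$ maps the odd
functions isomorphically onto the even ones, and it conjugates the restrictions
of $X$ and~$Y$ to the former into their restrictions to the latter, modulo
trace class. So the two determinants in $\ber$ are equal.

Two lifts for the same shift differ by a factor $I+{}$(nilpotent of rank one),
which has $\ber=1$. If $V'$ is another shift, with functional~$\varphi'$, there
is an even invertible $Y\in\Alg$ with $YV=V'$ and $\varphi'Y=\varphi$. Then
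$YX^VY^{-1}$ is a lift for~$V'$, and the resulting value of $s(X)$ differs from
the old one by the $\ber$ of a commutator. So $s$ is well defined. It is
multiplicative because a product of lifts is a lift of the product and $\ber$
is invariant under conjugation.

If $X-I$ is of trace class then $\ber X^V=1/\ber X$, since $V$ reverses parity.
This proves the first part of~(a), and the second follows by applying the first
to $X(X^V)^{-1}$. In~(b), the operator $X(X'^V)^{-1}$ fixes the range of~$V$
pointwise and multiplies $\varphi$ by~$\beta$, so its $\ber$ is~$\beta$; now
use~(a). In~(c), take $V=S$ or $V=W$ respectively. In the corresponding basis,
$X$~and its lift $1\oplus X$ differ only in the first row. Hence
$(1\oplus X)^{-1}X$ is the identity except in its first row, where the diagonal
entry is~$a$.\pfbox

\proclaim
Lemma 4. $\mu(Q)=-{1\over4}\log\bigl(u\,R(\theta)\bigr)$.

\proof
Both sides are real analytic on the triangle $u,v>0$, $2(u+v)<1$, so we may
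assume that $u<v$. Then $\theta<\pi/2$, and $\kappa=\rho/p$ is less than~1.

Let $\Gamma_{xx'}$ be the sum of the products of edge weights over all walks
in~$Q$ from $(x',1)$ to $(x,1)$, and let $\Gamma$ act on~$\HH$ in the
basis~$w^x$. Then $\Gamma=(I-\Lambda)^{-1}$, where $\Lambda$ counts the
nontrivial walks with no intermediate visit to the row $y=1$. Likewise
$\Gamma^W=1\oplus\Gamma=(I-\Lambda')^{-1}$, where $\Lambda'$ counts those that
also avoid the column $x=1$. The matrices $\Lambda$ and~$\Lambda'$ are
symmetric with row sums at most $2(u+v)<1$, and the entries of
$\Lambda-\Lambda'$ decay exponentially in $x+x'$. So on the functions of either
parity,
$$\log\det\bigl(\Gamma(\Gamma^W)^{-1}\bigr)
=\sum_{j\ge1}\tr(\Lambda^j-\Lambda'^j)/j\,.$$
This is the total weight of the closed walks in~$Q$, on points of one parity,
that touch both $x=1$ and $y=1$. On the other hand
$\sigma(I_{Q,\gamma})={1\over4}(-1)^a$, where $a+\gamma$ is the unique
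translate of~$\gamma$ in that position. Since the point $(x,1)$ is even when
$x$ is odd,
$$4\mu(Q)=\log\ber\bigl(\Gamma(\Gamma^W)^{-1}\bigr)\,.\eqno(10)$$

Next we compute~$\Gamma$. Given $g\in\HH$, let $F(w,z)$ be the generating
function, by endpoint, of the walks in~$Q$ that start at any $(x',1)$ with
initial weight~$g_{x'}$. It converges for $|w|,|z|<1$. Removing the last step
of each walk gives
$$\Bigl(1-uwz-{u\over wz}-{vw\over z}-{vz\over w}\Bigr)F(w,z)
=z\,g(w)-\Bigl({u\over w}+vw\Bigr)(\Gamma g)(w)-G(z)\,,$$
where the last two terms account for steps that leave~$Q$, and $G$ does not
involve~$w$. For $|\tau|=1$ and $z=w(\tau)\ne0$, the two values $w(\tau/p)$ and
$w(1/p\tau)$ both satisfy~(9), and they lie in the punctured open disk. The
left side vanishes at both, so subtraction eliminates~$G$:
$$(MW\Gamma g)^\sharp=z\,g^\sharp\,,\qquad\hbox{where}\quad M=v+u(W^-)^2\,,
\quad g^\sharp(\tau)=g\bigl(w(\tau/p)\bigr)-g\bigl(w(1/p\tau)\bigr)\,.$$

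Now $f_j^\sharp=(1-p^{2j})f'_j$, where $f'_j=\kappa^j(\tau^j-\tau^{-j})$. Let
us identify the space having the basis~$f'_j$ with~$\HH$, by matching $f'_j$
with~$f_j$. Then $g\mapsto g^\sharp$ becomes the diagonal operator~$D$ with
entries $1-p^{2j}$. Multiplication by $z=w(\tau)=\sum c_i\tau^i$ becomes an
operator~$Z$ with matrix $\kappa^{j-i}(c_{i-j}-c_{i+j})$, which lies in~$\Alg$.
We have proved that
$$D\,M\,W\,\Gamma=Z\,D\,.\eqno(11)$$
In particular $\Gamma=W^-M^{-1}D^{-1}ZD$ belongs to~$\Alg$, and (10) says that
$4\mu(Q)=\log s(\Gamma)$.

We now factor $W$ and~$Z$, using $w=h(\xi)\,\xi$. Let $H$ be multiplication by
$h(\xi)$ on~$\HH$. It commutes with~$W$, so $s(H)=h(0)$ by Lemma~3(b). Since
$\xi=\rho^{-1}f_1$, we have in~$\HH$
$$\xi\bigl(f_j-f_j(0)\bigr)=\rho^{-1}f_{j+1}+\rho f_{j-1}-\rho^{-1}f_j(0)f_1\,,$$
with $f_0$ discarded. Thus $W=HYS$, where $Yf_1=\xi$ and $Y$ is
$\rho^{-1}+\rho(S^-)^2$ times an even factor $I+{}$(nilpotent of rank one). So
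$s(Y)=1/\rho$.

Similarly $Z=H'Y'S$, where $H'$ is multiplication by $h(\tau+\tau^{-1})$ and
$Y'=\kappa^{-1}+\kappa(S^-)^2$. Here $Y'S$ is multiplication by
$\tau+\tau^{-1}$. It is a shift that commutes with~$H'$, and its functional is
evaluation at $\tau=i$. So $s(H')=h(0)$ and $s(Y')=p/\rho$.

Equation (11) now reads
$$A_1S\,\Gamma=A_2S\,,\qquad A_1=MHY\,,\qquad A_2=D^{-1}H'Y'D^S\,.$$
By Lemma~3 we have $s(M)=v$ and
$s(D^{-1})s(D^S)=(\ber D)^{-4}=\Theta(p)/p$. Hence
$$s(A_1)=v\,h(0)/\rho\,,\qquad s(A_2)=\Theta(p)\,h(0)/\rho\,.$$
The operator $X=A_1^{-1}A_2$ therefore has $s(X)=\Theta(p)/v$, and
$XS=S\Gamma$. If $\varphi$ denotes the coefficient of~$f_1$, it follows that
$\varphi X=\beta\varphi$ for some~$\beta$, and Lemma~3(b) gives
$s(\Gamma)=v\beta^2/\Theta(p)$.

To find~$\beta$, apply both sides of $\varphi A_1^{-1}=\beta\varphi A_2^{-1}$
to the function~$w$. The left side is $1/v$, because $A_1f_1=vw$. On the right,
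$\varphi A_2^{-1}=\varphi Y'^{-1}H'^{-1}D$. The functional $\varphi Y'^{-1}$ is
evaluation at $\tau=i$ divided by~$2i$, since both vanish on the range of~$Y'S$
and both equal~1 at $Y'f'_1=\tau-\tau^{-1}$. Therefore
$$\varphi A_2^{-1}w={w(i/p)-w(-i/p)\over2i\,h(0)}={w(i/p)\over i\,h(0)}\,.$$
Setting $z=w(i)=0$ in~(9) gives $w(i/p)^2=-u/v$. So
$\beta^2=h(0)^2/uv=\Theta(q)/uv$, and
$s(\Gamma)=\Theta(q)/\bigl(u\,\Theta(p)\bigr)$.\pfbox

\medskip\noindent{\bf Proof of Theorem 1. }
Undoing the scaling in Lemmas 2 and~4, we have
$$-4\mu(Q)=\log\bigl(uR(\theta)/\lambda\bigr)\,,\qquad
-4\mu(\Omega)=\log\bigl(\lambda R(2\pi-\theta)/u\bigr)\,.$$
These formulas persist at $\lambda=2(u+v)$ by the uniform convergence in
Lemma~1. A half-turn about the origin leaves $\mu$ unchanged, a reflection in
an axis interchanges $u$ and~$v$, and translation by~$c$ multiplies $\mu$
by~$\epsilon_c$. Hence
$-4\mu(B_c)=\epsilon_c\log\bigl((u_c/\lambda)^{\eta_c}R(\alpha_c)\bigr)$ at
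every corner, and Lemma~1 gives~(5).\pfbox

\medskip
The elliptic functions disappear when we count trees. From now on
$\theta=2\arctan\sqrt{u/v}$. The numbers $\alpha_c$ are then the interior
angles of~$\Pi$ after the linear map that makes the random walk isotropic.

\proclaim
Theorem 2. For every board and all $u,v>0$,
$$\log{T\bigl(\OC(\Pi)\bigr)\over T\bigl(\EC(\Pi)\bigr)}
={1\over4}\sum_c\epsilon_c\log{\pi^2\over u_c^{\eta_c}\alpha_c^2}
+O(\Delta)\,.\eqno(12)$$

\proof
We pass to planar duals, as in [\CG; \Knu]. Since $\Pi$ is simply connected,
the bounded faces of $\OC(\Pi)$ are the diamonds around the even points of~$B$.
Its dual, with the outer vertex deleted, is therefore $\EC^\circ$. Give the
dual of an edge of weight~$u$ the weight $uv/u=v$, and vice versa. This agrees
with the weights of $\EC^\circ$, and every bounded face has total weight
$2u+2v$. If $\OC(\Pi)$ has $e_\pm$ edges of slope~$\pm1$, the Matrix Tree
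Theorem for the dual gives
$$T\bigl(\OC(\Pi)\bigr)
=u^{e_+}v^{e_-}(uv)^{-|\EC^\circ|}\,P(\EC^\circ;2u+2v)\,,$$
where $|\EC^\circ|$ is the number of vertices. The same formula holds with
$\EC$ and~$\OC$ interchanged and $e_+$ and~$e_-$ interchanged. So the ratio
in~(12) is the ratio in~(5), at $\lambda=2u+2v$, times
$$(v/u)^{e_--e_+}\,(uv)^{-\sigma(1_B)}\,.\eqno(13)$$

Now $e_--e_+=\sigma(I)$, where $I$ indicates the lower left vertices of the
unit squares of~$\Pi$. Only the corners contribute to $\sigma(I)$, and
corner~$c$ contributes $\pm{1\over4}\epsilon_c\eta_c$ according as its bisector
has slope~$\pm1$. Since $\sigma(1_B)={1\over4}\sum_c\epsilon_c\eta_c$, the
factor~(13) equals $\prod_cu_c^{-\epsilon_c\eta_c/2}$. Theorem~1 completes the
proof.\pfbox

\medskip
On a rectangle, Theorem~2 gives the weighted form of Stanley's conjecture, with
no restriction on the ratio of the sides.

\proclaim
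Corollary 1. Let $m,n\ge3$. If $m$ and $n$ are both odd, then
$${T(\OC_{m,n})\over T(\EC_{m,n})}
={\pi^2\over\sqrt{uv}\;\theta\,(\pi-\theta)}\,
\exp O\bigl(\min(m,n)^{-2}\bigr)\,.$$
If both are even, the same holds with the constant
$\sqrt{v/u}\,(\pi-\theta)/\theta$. \pfbox

(When $m+n$ is odd, a half-turn shows that the ratio is exactly~1.) Even the
unweighted case of Theorem~2 goes beyond~(1). There each convex corner
contributes $2^{\epsilon_c/2}$ and each reflex corner contributes
$(2/3)^{\epsilon_c/2}$. A board with $r$ reflex corners has $r+4$ convex ones,
so we obtain the following.

\proclaim
Corollary 2. If $u=v=1$ and all corners of\/~$\Pi$ are even, $r$ of them being
reflex, then
$${T\bigl(\OC(\Pi)\bigr)\over T\bigl(\EC(\Pi)\bigr)}
=4\,\Bigl({2\over\sqrt3}\Bigr)^r\exp O(\Delta)\,.\pfbox$$

The next corollary shows that the exact relation~(1) has no weighted
counterpart in which the factor~4 is replaced by a rational function of bounded
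degree.

\proclaim
Corollary 3. Let $v=1$, and write $T(\OC_{m,n})/T(\EC_{m,n})$ in lowest terms
as a rational function of~$u$. Its degree tends to infinity as $m$ and~$n$ tend
to infinity through odd values.

\proof
Suppose that the degree stays bounded along some sequence. Normalize numerator
and denominator so that their coefficients together form a unit vector, and
pass to a convergent subsequence. This shows that the limit~(2) is a rational
function of~$u$. But $u$ times that limit is $\pi/2+\sqrt u+O(u)$ as $u\to0$,
which is impossible.\pfbox

\medskip
The convergence on rectangles can be quite fast. When $u=3$ and $v=1$ we have
$\theta=2\pi/3$, and (2) is $3\sqrt3/2\approx2.598$. The exact ratios for
$m=n=3$, 5, and~7, computed from the polynomials in~[\Knu], are approximately
2.667, 2.607, and 2.601. These values suggest that the ratio for odd rectangles
decreases to its limit, but we have not proved this. Nor have we found a closed
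form for $T(\EC_{m,n})$ itself when $u\ne v$; that part of Knuth's question
remains open.

Products of the form $\prod_c(\pi/\alpha_c)^{1/2}$ also occur in recent
calculations and a conjecture of Kalvin~[\Kal] about determinants of Neumann
jump operators on continuous polygons. It would be interesting to know whether
Theorem~2 can be used to approach that conjecture.

\medskip\noindent
{\bf Acknowledgements.}
Several ideas above are borrowed. Comparison with model wedges is used
in~[\IK], and the expansion of determinants in loops is explained in~[\LL]. The
elimination leading to~(11) is the kernel method for walks in a
quadrant~[\FIM]. The parametrization of~(9) is classical [\Bax,
Section~15.10], and elliptic weights of this kind underlie the massive
Laplacian of~[\BTR]. For $u=v$, the basis~$f_j$ and the diagonalization in
Lemma~2 are due to Budd~[\Budd]. Determinants of commutators were studied by
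Helton and Howe~[\HeHo]. Infinite products for the corner terms of other
lattice models were conjectured by Vernier and Jacobsen~[\VJ] and derived for
the Ising model by Baxter~[\BaxC].

\vfill\eject

\centerline{\bf References}
\medskip

\bib
[\Bax]
R. J. Baxter, {\sl Exactly Solved Models in Statistical Mechanics\/} (London:
Academic Press, 1982).

\bib
[\BaxC]
R. J. Baxter, ``The bulk, surface and corner free energies of the square
lattice Ising model,'' arXiv:1606.02029.

\bib
[\BS]
Albrecht B\"ottcher and Bernd Silbermann, {\sl Analysis of Toeplitz Operators},
2nd edition (Berlin: Springer, 2006).

\bib
[\BTR]
C\'edric Boutillier, B\'eatrice de Tili\`ere, and Kilian Raschel, ``The
$Z$-invariant massive Laplacian on isoradial graphs,'' arXiv:1504.00792.

\bib
[\Budd]
Timothy Budd, ``Winding of simple walks on the square lattice,''
arXiv:1709.04042.

\bib
[\Chow]
Timothy Y. Chow, ``The $Q$-spectrum and spanning trees of tensor products of
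bipartite graphs,'' {\sl Proceedings of the American Mathematical Society\/
\bf 125} (1997), 3155--3161.

\bib
[\Ciu]
Mihai Ciucu, {\sl Perfect Matchings, Spanning Trees, Plane Partitions and
Statistical Physics}, Ph.D. thesis, University of Michigan, 1996.

\bib
[\CG]
D. Cvetkovi\'c and I. Gutman, ``A new spectral method for determining the
number of spanning trees,'' {\sl Publications de l'Institut Math\'ematique\/
\bf 29} (1981), 49--52.

\bib
[\FIM]
Guy Fayolle, Roudolf Iasnogorodski, and Vadim Malyshev, {\sl Random Walks in
the Quarter-Plane\/} (Berlin: Springer, 1999).

\bib
[\HeHo]
J. William Helton and Roger E. Howe, ``Integral operators: commutators, traces,
index and homology,'' {\sl Lecture Notes in Mathematics\/ \bf 345} (1973),
141--209.

\bib
[\IK]
Konstantin Izyurov and Mikhail Khristoforov, ``Asymptotics of the determinant
of discrete Laplacians on triangulated and quadrangulated surfaces,''
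arXiv:2007.08941.

\bib
[\Kal]
Victor Kalvin, ``Corner contributions to Neumann jump determinants: three model
calculations and a BFK conjecture,'' arXiv:2607.23912.

\bib
[\Ken]
Richard Kenyon, ``The asymptotic determinant of the discrete Laplacian,''
{\sl Acta Mathematica\/ \bf 185} (2000), 239--286.

\bib
[\Knu]
Donald E. Knuth, ``Aztec diamonds, checkerboard graphs, and spanning trees,''
{\sl Journal of Algebraic Combinatorics\/ \bf 6} (1997), 253--257.

\bib
[\LL]
Gregory F. Lawler and Vlada Limic, {\sl Random Walk: A Modern Introduction\/}
(Cambridge University Press, 2010).

\bib
[\Stan]
Richard P. Stanley, ``Spanning trees of Aztec diamonds,'' problem session,
Formal Power Series and Algebraic Combinatorics, DIMACS, May 1994.

\bib
[\VJ]
Eric Vernier and Jesper Lykke Jacobsen, ``Corner free energies and boundary
effects for Ising, Potts and fully-packed loop models on the square and
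triangular lattices,'' arXiv:1110.2158.

\bib
[\WW]
E. T. Whittaker and G. N. Watson, {\sl A Course of Modern Analysis}, 4th
edition (Cambridge University Press, 1927).

\bye
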